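\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\add}{\mathrm{add}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Co}{\mathrm{Coarse}}
\newcommand{\w}{\omega}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\Ra}{\Rightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Coarse rigidity of homogeneous cellular balleans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Homogeneous cellular balleans with a well-ordered base are classified by two cardinals. In particular, all countably infinite locally finite groups are coarsely equivalent. We prove that without a well-ordered base, a ballean of this kind can determine the group it comes from. If $S$ is a finite perfect group and $\lambda$ is an infinite cardinal, then every coarse equivalence from an arbitrary group to the discrete group $S^\lambda$ is close to a virtual isomorphism. This fails for every finite group $S$ that is not perfect. We also prove rigidity for coarse equivalences between Boolean powers $C(X,S)$. It implies that the coarse classification of homogeneous cellular balleans contains the topological classification of zero-dimensional compact spaces without isolated points, and that locally finite groups of any uncountable cardinality $\kappa$ have $2^\kappa$ coarse types. In contrast, we classify all abelian groups up to coarse equivalence by finite generation and a sequence of cardinals.
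\end{abstract}

\maketitle

\section*{Introduction}

Banakh, Protasov, Repov\v s and Slobodianiuk \cite{BPRS} proved that two cardinals determine, up to coarse equivalence, any homogeneous cellular ballean with a well-ordered base. This extends the theorem of Banakh and Zarichnyi \cite{BZ} that all countably infinite locally finite groups are coarsely equivalent. Here we ask what becomes of the classification when there is no well-ordered base. The basic examples are uncountable locally finite groups. Although these have asymptotic dimension zero, they turn out to be capable of the rigidity known for non-uniform lattices in simple Lie groups. For instance, every group coarsely equivalent to the countable power of the alternating group $A_5$ is isomorphic to it, up to finite index and finite kernels.

Section~\ref{s:fin} contains the definitions and earlier results. The two rigidity theorems are stated in Section~\ref{s:main}. In Section~\ref{s:class} we use them to recover compact spaces from coarse structures and to count coarse types. Section~\ref{s:ab} gives the coarse classification of abelian groups of arbitrary cardinality. The key lemma is proved in Section~\ref{s:key}, and the rigidity theorems in Sections~\ref{s:pfbool} and~\ref{s:pfpower}. All results are theorems of ZFC.

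\section{Finitary balleans of groups}\label{s:fin}

A {\em ballean} \cite{PB} is a set $X$ with a family of reflexive symmetric relations, called entourages, which cover $X\times X$ and are such that the composition of any two lies in a third. It is {\em cellular} if the coarse structure it generates has a base of equivalence relations, and {\em ordinal} if this structure has a well-ordered base. Homogeneity and the cardinals $\add$, $\cof$, $\cov^\flat$, $\cov^\sharp$ are defined in \cite{BPRS}. We need them only for comparison.

Every group $G$ will carry its {\em finitary} ballean structure, with entourages $\{(x,y):x^{-1}y\in F\}$ for finite symmetric sets $F\ni1$. The left shifts $\ell_g\colon x\mapsto gx$ show that this ballean is homogeneous. It is cellular exactly when $G$ is locally finite. For an infinite locally finite group,
\begin{equation}\label{inv}
\add(G)=\cov^\flat(G)=\cov^\sharp(G)=\w\quad\mbox{and}\quad\cof(G)=|G|,
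\end{equation}
and the ballean is ordinal exactly when $G$ is countable.

A map $f\colon G\to H$ between groups is {\em coarse} if the set $\{f(x)^{-1}f(xg):x\in G\}$ is finite for every $g\in G$. Two maps $f,f'$ are {\em close} if $\{f(x)^{-1}f'(x):x\in G\}$ is finite. A coarse map $f$ is a {\em coarse equivalence} if there is a coarse map $\bar f\colon H\to G$ such that $\bar f\circ f$ and $f\circ\bar f$ are close to the identity maps. A {\em coarse isomorphism} is a bijection that is coarse in both directions.

The closeness classes $[f]$ of coarse self-equivalences of $G$ form a group $\Co(G)$. A group is {\em ICC} if each element other than $1$ has infinitely many conjugates. For such a group the homomorphism $g\mapsto[\ell_g]$ is injective, and we regard $G$ as a subgroup of $\Co(G)$.

\begin{example}\label{e:known}
Countably infinite locally finite groups have a single coarse type \cite{BZ}. Up to coarse isomorphism they are classified by the prime powers that divide the orders of their finite subgroups \cite{P02}. By \cite{BHZ}, two countable abelian groups are coarsely equivalent if and only if they have the same torsion-free rank and both or neither are finitely generated.

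Less is known about uncountable groups. Their ends and Higson coronas are studied in \cite{Holt} and \cite{AR}. For the structure in which finite sets are replaced by sets of size less than an uncountable cardinal, Protasov and Slobodianiuk \cite{PS} proved that abelian groups of equal cardinality are coarsely isomorphic, and determined when free groups differ from them.
\end{example}

We call a coarse equivalence $f\colon\Gamma\to G$ {\em algebraic} if there are a subgroup $\Gamma_0\le\Gamma$ of finite index, a finite normal subgroup $\Lambda\le G$, and a homomorphism $\rho\colon\Gamma_0\to G/\Lambda$ close to the map $\gamma\mapsto f(\gamma)\Lambda$. Then $\rho$ is a {\em virtual isomorphism}: its kernel is finite and its image has finite index. If both groups are ICC, then $\Lambda$ and $\ker\rho$ are trivial. In this case $\rho$ is a {\em commensuration}, that is, an isomorphism between subgroups of finite index.

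\begin{example}
By theorems of Schwartz \cite{Sch} and Eskin \cite{Esk}, coarse self-equivalences of non-uniform lattices in centerless connected simple Lie groups other than $\mathrm{PSL}_2(\mathbb R)$ are algebraic. We know of no earlier result of this kind for an infinite locally finite group.
\end{example}

A {\em Boolean space} is a non-empty zero-dimensional compact Hausdorff space. For a Boolean space $X$ and a group $S$, the {\em Boolean power} $C(X,S)$ is the group of locally constant functions $X\to S$, see \cite{NY}. It is locally finite if $S$ is. For open $O\subset X$, let $N_O$ be the normal subgroup of functions equal to $1$ outside $O$. For clopen $V\subset X$, let $g_V$ be the function equal to $g$ on $V$ and to $1$ elsewhere. We identify elements of $S$ with constant functions. If $S$ is centerless and $X$ has no isolated points, then conjugation by the functions $s_V$ shows that $C(X,S)$ is ICC.

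We call $X$ {\em splittable} if for every countable family of non-empty clopen sets there is a clopen set $W$ such that both $W$ and $X\setminus W$ meet every member of the family. By induction, $X$ then has clopen partitions into any finite number of pieces, each of which meets every member. A splittable space has no isolated points.

\begin{example}
For every Boolean space $Z$ the product $Z\times2^{\w_1}$ is splittable, since countably many clopen sets leave some coordinate unused. The remainder $\lambda^*=\beta\lambda\setminus\lambda$ of an infinite discrete space $\lambda$ is also splittable, since one subset of $\lambda$ can divide each of countably many infinite sets into two infinite parts.
\end{example}

We shall have to treat many coarse equivalences at once. An indexed family $\F$ of maps $G\to H$ is {\em equicoarse} if all the sets
$$D_g=\{f(x)^{-1}f(xg):f\in\F,\ x\in G\},\qquad g\in G,$$
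are finite. Such a family is {\em uniform} if $f(1)=1$ for all $f\in\F$, and there is an equicoarse family $(\bar f)_{f\in\F}$ of maps $H\to G$ for which the sets
$$E=\{x^{-1}\bar f(f(x)):f\in\F,\,x\in G\},\quad E'=\{y^{-1}f(\bar f(y)):f\in\F,\,y\in H\}$$
are finite. We write $\bar D_h$ for the sets analogous to $D_g$ for the family $(\bar f)$. Since $\bar f(1)\in E$, we may redefine $\bar f(1)=1$, and then $(\bar f)$ is uniform too.

The {\em translates} of $f$ are the maps
$$f_a(x)=f(a)^{-1}f(ax),\qquad a\in G.$$
The translates of all members of a uniform family form a uniform family, with inverses $y\mapsto a^{-1}\bar f(f(a)y)$. This larger family is {\em invariant}, that is, closed under taking translates.

A {\em closed pair} for a uniform family $\F$ consists of subgroups $A\le G$ and $A'\le H$ such that $E\subset A$, $E'\subset A'$, $D_a\subset A'$ for $a\in A$, and $\bar D_b\subset A$ for $b\in A'$. For all $f\in\F$, $x\in G$ and $y\in H$ we then have
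\begin{equation}\label{closed}
f(xA)\subset f(x)A',\qquad\bar f(yA')\subset\bar f(y)A.
\end{equation}
In particular $f(A)\subset A'$, $\bar f(A')\subset A$ and $A'=f(A)E'^{-1}$. By closing off in $\w$ steps, any two sets of cardinality at most $\mu\ge\w$ can be included in a closed pair of subgroups of cardinality at most $\mu$. This device is familiar from Shchepin's spectral theorem \cite{Shch} and from Holt's argument \cite{Holt}.

\section{Two rigidity theorems for coarse equivalences}\label{s:main}

The main result concerns the full Cartesian power $S^\lambda$, taken as a discrete group. For finite $S$ it is locally finite, so its ballean is homogeneous and cellular.

\begin{theorem}\label{power}
For a finite group $S$ and an infinite cardinal $\lambda$ the following are equivalent:
\begin{enumerate}
\item $S$ is perfect;
\item for every group $\Gamma$, every coarse equivalence $\Gamma\to S^\lambda$ is algebraic;
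\item every coarse equivalence $S^\lambda\to S^\lambda$ is algebraic.
\end{enumerate}
\end{theorem}

It rests on the following theorem, in which $S$ and $T$ may be infinite.

\begin{theorem}\label{bool}
Let $X$ be a splittable Boolean space and $Y$ a Boolean space without isolated points. Let $S$ be a group having a finite subset with trivial centralizer, and let $T$ be a centerless group. Then every coarse equivalence $C(X,S)\to C(Y,T)$ is close, on a subgroup of finite index, to a commensuration.
\end{theorem}

Theorem~\ref{bool} is proved in Section~\ref{s:pfbool}, and Theorem~\ref{power} in Section~\ref{s:pfpower}. We begin with consequences. The first shows that rigidity places no restriction on subgroups or quotients.

\begin{corollary}
Every group $K$ is a retract of a group $G$ of cardinality $|K|+\w_1$ all of whose coarse self-equivalences are algebraic. If $K$ is locally finite, then $G$ can be chosen locally finite.
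\end{corollary}

\begin{proof}
Let $S=\IZ_3^{(K)}\rtimes(\IZ_2\times K)$, where $\IZ_2$ acts on the direct sum $\IZ_3^{(K)}$ by inversion and $K$ permutes its basis regularly. The generator of $\IZ_2$ and one basis vector have trivial common centralizer. Take $G=C(2^{\w_1},S)$.
\end{proof}

\section{Classifying Boolean powers up to coarse equivalence}\label{s:class}

To apply Theorem~\ref{bool} we need to know the commensurations. Recovering a space from the algebraic structure of a Boolean power is a classical subject \cite{NY}, \cite{Law}, and the next lemma is a version for subgroups of finite index.

For later use we let the finite group vary. A {\em Boolean product} over $X$ is a group $\prod_{i\le r}C(X_i,S_i)$, where the sets $X_i$ form a finite clopen partition of $X$, and each $S_i$ is a non-trivial finite perfect centerless directly indecomposable group. We view its elements as functions on $X$ and write $S_x=S_i$ for $x\in X_i$.

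\begin{lemma}\label{comm}
Let $G,H$ be Boolean products over $X,Y$, with fibers $S_x,T_y$. For every commensuration $\rho$ from $G$ to $H$ there are cofinite sets $O\subset X$ and $O'\subset Y$, a homeomorphism $h\colon O'\to O$, and isomorphisms $\alpha_y\colon S_{h(y)}\to T_y$ such that $\rho$ maps $N_O$ onto $N_{O'}$ and
$$\rho(g)(y)=\alpha_y\big(g(h(y))\big)\quad\mbox{for all }g\in N_O,\ y\in O'.$$
\end{lemma}

\begin{proof}
First, every subgroup of finite index contains $N_O$ for some cofinite $O$. It suffices to consider a normal subgroup $G_1$. Call $x$ bad if $N_V\not\subset G_1$ for every clopen $V\ni x$. Disjoint neighborhoods of $n$ bad points give $n$ pairwise commuting non-trivial perfect subgroups of $G/G_1$. These subgroups are distinct, so there are only finitely many bad points. If $O$ is the set of the remaining points, then $N_O\subset G_1$ by compactness of supports.

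Second, every direct factor of a group $N_O$ has the form $N_V$ with $V\subset O$ open. Indeed, let $N_O=P\times Q$. For $x\in O$ the images of $P$ and $Q$ in $S_x$ commute and generate $S_x$. As $S_x$ is centerless and indecomposable, exactly one of them is non-trivial. This divides $O$ into two open sets $V$ and $O\setminus V$, with $P\subset N_V$ and $Q\subset N_{O\setminus V}$. Hence $P=N_V$. Note that $V$ is compact exactly when the group $N_V$ is normally generated by a finite set.

Now let $\rho\colon G_0\to H_0$ be a commensuration. Choose cofinite sets $O_1\subset Y$ and $O\subset X$ with $N_{O_1}\subset H_0$ and $N_O\subset\rho^{-1}(N_{O_1})$. For compact open $V\subset O$ the group $N_V$ is a direct factor of $G_0$. So $\rho(N_V)$ is a direct factor of $H_0$, hence of $N_{O_1}$, and equals $N_{V'}$ for a compact open set $V'$. Let $O'$ be the union of the sets $V'$. Then $\rho(N_O)=N_{O'}$, and $O'$ is cofinite because this subgroup has finite index.

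The description of direct factors applies also to $\rho^{-1}\colon N_{O'}\to N_O$. Thus $V\mapsto V'$ is an isomorphism between the lattices of compact open subsets of $O$ and $O'$. By Stone duality, $V'=h^{-1}(V)$ for a homeomorphism $h\colon O'\to O$. Finally, $\rho$ maps $N_{O\setminus\{h(y)\}}$ onto $N_{O'\setminus\{y\}}$ and induces $\alpha_y$ on the quotients.
\end{proof}

A point $z\in X$ is a {\em tie-point} if some clopen subset of $X\setminus\{z\}$ is not the trace of a clopen subset of $X$.

\begin{theorem}\label{class}
Let $S,T$ be non-abelian finite simple groups and $X,Y$ splittable Boolean spaces. The balleans $C(X,S)$ and $C(Y,T)$ are coarsely equivalent if and only if $S\cong T$ and the spaces $X,Y$ have homeomorphic cofinite subspaces. If $X$ and $Y$ have no tie-points, the last condition means that they are homeomorphic.
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{bool} and Lemma~\ref{comm}. Conversely, homeomorphic cofinite sets $O,O'$ give isomorphic subgroups $N_O,N_{O'}$ of finite index. If there are no tie-points, then deleting a finite set does not change the algebra of clopen sets, and Stone duality applies.
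\end{proof}

\begin{lemma}\label{tie}
For a Boolean space $Z$, the space $X=Z\times2^{\w_1}$ has no tie-points.
\end{lemma}

\begin{proof}
Let $C$ be clopen in $X\setminus\{z\}$. For $\alpha<\w_1$, let $P_\alpha$ be the set of points that differ from $z$ in the coordinate $\alpha$. Then $C\cap P_\alpha=C_\alpha\cap P_\alpha$ for a clopen set $C_\alpha\subset X$ depending only on the $Z$-coordinate and on a finite set of coordinates $J_\alpha\subset\w_1\setminus\{\alpha\}$. The $\Delta$-system lemma gives an infinite set $J$ with $\alpha\notin J_\beta$ for all $\alpha,\beta\in J$. For such $\alpha,\beta$, the sets $C_\alpha,C_\beta$ agree on $P_\alpha\cap P_\beta$ and do not depend on the coordinates $\alpha,\beta$. So they are equal. Their common value agrees with $C$ on the dense set $\bigcup_{\alpha\in J}P_\alpha$, hence on $X\setminus\{z\}$.
\end{proof}

Groups of cardinality $\kappa$ have at most $2^\kappa$ isomorphism types. The next theorem shows that as many coarse types occur with the same invariants (\ref{inv}). The coding of stationary sets in its proof is standard, see \cite{EM}.

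\begin{theorem}
For every uncountable cardinal $\kappa$ there are $2^\kappa$ pairwise coarsely non-equivalent locally finite groups of cardinality $\kappa$.
\end{theorem}

\begin{proof}
We use the groups $C(X,A_5)$. By Theorem~\ref{class} and Lemma~\ref{tie}, it suffices to find $2^\kappa$ non-homeomorphic spaces $X$ of weight $\kappa$ and of the form $Z\times2^{\w_1}$.

Let $\kappa$ be regular. For each $\delta<\kappa$ of cofinality $\w$, fix a cofinal set $\eta_\delta\subset\delta$ of order type $\w$ consisting of odd ordinals. For a set $\Omega$ of such ordinals $\delta$ put
$$X_\Omega=\{x\in2^\kappa:x(\delta)x(\beta)=0\mbox{ for all }\delta\in\Omega,\ \beta\in\eta_\delta\}.$$
The even successor coordinates are unrestricted, so $X_\Omega\cong X_\Omega\times2^\kappa\cong X_\Omega\times2^{\w_1}$.

For a limit ordinal $\alpha<\kappa$, let $\pi_\alpha$ be restriction to $\alpha$, and let $\B_\alpha$ be the algebra of preimages of clopen subsets of $\pi_\alpha(X_\Omega)$. If $\alpha\notin\Omega$, then $\eta_\delta\cap\alpha$ is finite for all $\delta\in\Omega\setminus\alpha$. So the image of a basic clopen set is defined in $\pi_\alpha(X_\Omega)$ by finitely many conditions, and is open. If $\alpha\in\Omega$, then the image of $\{x:x(\alpha)=1\}$ is $\{y:y|\eta_\alpha=0\}$, which is not a neighborhood of zero. Therefore $\alpha\notin\Omega$ if and only if every clopen set has a least superset in $\B_\alpha$.

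The algebras $\B_\alpha$ have size less than $\kappa$ and form a continuous chain exhausting the clopen sets. So a homeomorphism $X_\Omega\to X_{\Omega'}$ matches the two chains on a closed unbounded set, and $\Omega\triangle\Omega'$ is non-stationary. By Solovay's theorem, the ordinals of cofinality $\w$ below $\kappa$ can be divided into $\kappa$ stationary sets. Their unions give $2^\kappa$ spaces.

If $\kappa$ is singular, write it as the supremum of strictly increasing uncountable regular cardinals $\kappa_i$, $i<\cf(\kappa)$. Choose $X_i$ from the family constructed for $\kappa_i$, and let $Z$ be the one-point compactification of $\bigsqcup_iX_i$. The points of $Z\times2^{\w_1}$ of local weight $\kappa_i$ form a copy of $X_i$. This gives $\prod_i2^{\kappa_i}=2^\kappa$ spaces.
\end{proof}

\begin{theorem}
Let $\lambda$ be an uncountable cardinal. To each Boolean space $Z$ of weight at most $\lambda$ without isolated points one can assign a locally finite group $G_Z$ of cardinality $\lambda^+$, so that $G_Z$ and $G_{Z'}$ are coarsely equivalent if and only if $Z$ and $Z'$ are homeomorphic.
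\end{theorem}

\begin{proof}
Let $L$ be the compactification of $[0,\lambda^+)\times2^{\w_1}$ by one point $\infty$. Put $X=Z\times L$ and $G_Z=C(X,A_5)$. The points of $X$ of character greater than $\lambda$ form the copy $Z\times\{\infty\}$ of $Z$. So it suffices to show that $X$ is splittable and has no tie-points.

Countably many non-empty clopen sets all meet one of the clopen subspaces $Z\times[0,\alpha]\times2^{\w_1}$. Hence $X$ is splittable. By Lemma~\ref{tie}, these subspaces contain no tie-points.

Let $C$ be clopen in $X\setminus\{(z,\infty)\}$. Its section $C_\alpha\subset Z\times2^{\w_1}$ at level $\alpha$ is a locally constant function of $\alpha<\lambda^+$, so it eventually equals one clopen set $C_*$. For $z'\ne z$, the fiber of $C_*$ over $z'$ is full if $(z',\infty)\in C$ and empty otherwise. As $z$ is not isolated, $C_*=V\times2^{\w_1}$ for a clopen $V\subset Z$. Thus $C$ is the trace of $V\times L$ near $(z,\infty)$, and this is not a tie-point.
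\end{proof}

\begin{remark}
Homogeneous cellular ordinal balleans that coarsely embed into each other are coarsely equivalent \cite{BPRS}. This too fails in general. The spaces $X=2^{\w_2}$ and $Y=2^{\w_2}\sqcup2^{\w_1}$ map continuously onto each other, so $C(X,A_5)$ and $C(Y,A_5)$ embed into each other. By Theorem~\ref{class} they are not coarsely equivalent.
\end{remark}

\section{Classifying abelian groups up to coarse equivalence}\label{s:ab}

For abelian groups a classification by cardinals survives, but it needs one new invariant for each prime. Let $r(G)$ be the torsion-free rank of an abelian group $G$. For a prime $p$, let $\kappa_p(G)$ be the least infinite cardinal $\mu$ such that, for some subgroup $A$ with $|A|\le\mu$, the quotient $G/A$ is a torsion group without elements of order $p$. We write $K^{(\mu)}$ for the direct sum of $\mu$ copies of $K$. The next theorem extends the classification in \cite{BHZ} to all cardinalities.

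\begin{theorem}\label{ab}
Abelian groups $G,H$ are coarsely equivalent if and only if $r(G)=r(H)$, $\kappa_p(G)=\kappa_p(H)$ for every prime $p$, and both or neither are finitely generated.
\end{theorem}

\begin{proof}
Let $f\colon G\to H$ be a coarse equivalence. We may assume $f(1)=0$ at the neutral element, so that $\{f\}$ is uniform. If a finite set $\Sigma$ generates $G$, then $E'\cup\bigcup_{g\in\Sigma}D_g$ generates $H$.

For a closed pair $(A,A')$, the map $f$ induces a coarse isomorphism $\varphi\colon G/A\to H/A'$ by (\ref{closed}). Suppose that $G/A$ is torsion, and let $h\in H/A'$. All differences $\varphi^{-1}(y+h)-\varphi^{-1}(y)$ lie in a finite subgroup $P$. So $\varphi(P)+h=\varphi(P)$, and the order of $h$ divides $|P|$. This is the counting argument of \cite{P02}. Every infinite subgroup lies in a closed pair of the same cardinality. So, by symmetry, $\kappa_p(G)=\kappa_p(H)$ and $r(G)+\w=r(H)+\w$. If the ranks are countable, take a countable closed pair containing maximal independent sets of $G$ and $H$. Then $A$ and $A'$ are coarsely equivalent, and $r(G)=r(H)$ by Example~\ref{e:known}.

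For the converse put $r=r(G)$. A finitely generated $G$ is coarsely equivalent to $\IZ^r$. We show that any other $G$ is coarsely equivalent to
$$G^*=\IZ^{(r)}\oplus\bigoplus_p\IZ_p^{(\kappa_p(G))}.$$
Write $G$ as the union of a continuous chain in which $G_0\cong\IZ^{(r)}$, and $G_\alpha$ has prime index $p_\alpha$ in $G_{\alpha+1}=G_\alpha+\IZ t_\alpha$. Each $x\in G$ is uniquely a finite sum $u+\sum n_\alpha t_\alpha$ with $u\in G_0$ and $0\le n_\alpha<p_\alpha$. This defines a bijection $\psi\colon G\to G_0\oplus\bigoplus_\alpha\IZ_{p_\alpha}$, whose inverse is clearly coarse.

The elements $g$ for which $\{\psi(x+g)-\psi(x):x\in G\}$ is finite form a subgroup containing $G_0$. If this subgroup contains $G_\alpha$, then it contains $t_\alpha$: adding $t_\alpha$ amounts to changing the digit $n_\alpha$ and possibly adding $p_\alpha t_\alpha\in G_\alpha$. By induction $\psi$ is coarse.

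We may therefore assume that $G=\IZ^{(r)}\oplus\bigoplus_p\IZ_p^{(m_p)}$, so that $\kappa_p(G)=\w+r+m_p$. Division with remainder gives a coarse isomorphism $\IZ\to\IZ\oplus\IZ_p$ preserving zero, and direct sums of such maps are coarse isomorphisms. For infinite $r$ this turns $G$ into $G^*$. For finite $r$ the torsion part is infinite. Split off a countably infinite summand of it that contains all $\IZ_p^{(m_p)}$ with $m_p\le\w$. By \cite{BZ} we may replace this summand by $\bigoplus_p\IZ_p^{(\w)}$, and we again obtain $G^*$.
\end{proof}

In particular, $\IZ_2^{(\w_1)}$ and $\IZ_3^{(\w_1)}$ are not coarsely equivalent.

\begin{remark}
Splittability in Theorem~\ref{bool} cannot be weakened to the absence of non-empty metrizable open sets. Let $X$ be the double arrow space, with adjacent pairs $t^-<t^+$, and let $S$ be finite. Record $g\in C(X,S)$ by $g(\min X)$ and the jumps $g(t^+)g(t^-)^{-1}$. Two functions $g,g'$ have the same jump at $t$ exactly when $g^{-1}g'$ has no jump there. So we get a coarse isomorphism onto $S^{(\mathfrak c)}$, and hence onto $\IZ_{|S|}^{(\mathfrak c)}$. By Theorem~\ref{ab}, the groups $C(X,A_5)$ and $C(X,A_6)$ are coarsely equivalent. By Lemma~\ref{comm}, there is no commensuration between them.
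\end{remark}

\section{Recognizing direct factors of Boolean powers}\label{s:key}

We now show that, on suitable countable subgroups, a coarse equivalence of Boolean powers carries direct factors to normal subgroups, up to a bounded error.

For subsets $P,Q$ of a group, write $P\approx Q$ if $P\subset QF$ and $Q\subset PF$ for some finite set $F$. This equivalence relation is preserved by coarse maps, in particular by left shifts and conjugations. For subgroups it means that they are {\em commensurable}: their intersection has finite index in both.

\begin{lemma}\label{meet}
Let $\F$ be a uniform family of maps between arbitrary groups $G$ and $H$, let $(A,A')$ be a closed pair, and let $g\in G$. Put $P=A\cap gAg^{-1}$ and $K[d]=A'\cap dA'd^{-1}$ for $d\in H$. There are finite sets $F\subset A'$ and $\bar F\subset A$ such that
$$f(P)\subset K[f(g)]\,F\quad\mbox{and}\quad\bar f(K[f(g)])\subset P\bar F\quad\mbox{for all }f\in\F.$$
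In particular $f(P)\approx K[f(g)]$.
\end{lemma}

\begin{proof}
Put $d=f(g)\in D_g$. If $p\in P$, then $pg\in gA$, so $f(pg)\in dA'$ by (\ref{closed}). Also $f(pg)\in f(p)D_g$. Hence $f(p)\in A'\cap dA'e^{-1}$ for some $e\in D_g$. Each non-empty set of this form is a right coset of $K[d]$. Let $F$ contain a point of each such set, for all $d,e\in D_g$.

If $k\in K[d]$, then $kd\in dA'$, so $\bar f(kd)\in\bar f(d)A=gA$. Hence $\bar f(k)\in A\cap gAe^{-1}$ for some $e\in\bar D_d$. These sets are empty or right cosets of $P$, and we choose $\bar F$ in the same way. Finally, $K[d]\subset f(P\bar F)E'^{-1}$ and $f(P\bar F)\approx f(P)$.
\end{proof}

Call a subgroup $K\le C(Z,T)$ {\em local} if
$$K=\{k:k(t)\in K_t\mbox{ for all }t\in Z\},$$
where the subgroups $K_t\le T$ take finitely many values, and $K_t\subset K_{t'}$ for all $t'$ sufficiently near $t$. In this case, if $s\in K_t$, then $s_V\in K$ for all small clopen neighborhoods $V$ of $t$. Conjugates of local subgroups are local.

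\begin{lemma}\label{local}
Let $Z$ be a Boolean space without isolated points and $T$ a group. Let $K\le C(Z,T)$ be a local subgroup with finitely many conjugates up to commensurability. Suppose that $C(Z,T)=\bigcup_{j=1}^nKK^jc_j$, where each $K^j$ is local and $K\cap K^j$ is finite. Then $K$ has finite index in a normal subgroup of $C(Z,T)$.
\end{lemma}

\begin{proof}
We claim that $O=\{t:K_t\mbox{ is normal in }T\}$ is dense. Otherwise some non-empty clopen set $V$ misses $O$. Passing to a neighborhood of a point of $V$ where $K_t$ is maximal, we may assume that $K_t=L$ is constant on $V$. Choose $s\in T$ with $sLs^{-1}\ne L$, and disjoint non-empty clopen sets $V_i\subset V$, $i\in\w$. For $i\ne j$, the conjugates of $K$ by $s_{V_i}$ and $s_{V_j}$ meet $N_{V_i}$ in $C(V_i,sLs^{-1})$ and $C(V_i,L)$, respectively. These two groups are not commensurable, since $V_i$ is infinite. This contradicts the assumption on $K$.

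The subgroup $M=\{k:k(t)\in K_t\mbox{ for all }t\in O\}$ is normal and contains $K$. Suppose that $1\ne k\in M\cap K^j$. Choose $t\in O$ with $s=k(t)\ne1$. Then $s\in K_t\cap K^j_t$, so $K\cap K^j$ contains infinitely many functions $s_V$, a contradiction. Thus $M\cap K^j=\{1\}$, and $M\cap K^jc_j$ has at most one element. Since $M=\bigcup_jK(M\cap K^jc_j)$, the index of $K$ in $M$ is at most $n$.
\end{proof}

For the rest of this section, let $G=C(X,S)$ and $H=C(Y,T)$ be as in Theorem~\ref{bool}. A subgroup of $G$ is {\em standard} if it has the form $C(\B,S_0)$, consisting of all functions with values in a countable subgroup $S_0\le S$ and with level sets in a countable atomless algebra $\B$ of clopen sets. The same definition applies to $H$. Since $X$ and $Y$ have no isolated points, the closing-off construction gives closed pairs of standard subgroups containing any prescribed countable sets of elements and of clopen sets.

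\begin{lemma}\label{key}
Let $\F$ be an invariant uniform family of maps $G\to H$, and let $(B,B')$ be a closed pair of standard subgroups, with $B=C(\B,S_0)$. Let $U\in\B$ and $P=B\cap N_U$. There are a finite set $F\subset B'$ and normal subgroups $M(f)$ of $B'$, only finitely many of them distinct, such that for all $f\in\F$ and $x\in B$,
$$M(f)\approx f(P)\quad\mbox{and}\quad f(xP)\subset f(x)M(f)F.$$
\end{lemma}

\begin{proof}
Identify $B'$ with $C(Z,T_0)$, where $Z$ is the Stone space of the algebra defining $B'$, and let $\pi\colon Y\to Z$ be the natural surjection. We first check that $K[d]=B'\cap dB'd^{-1}$ is local for every $d\in H$. Let $K_t$ consist of those $s\in T_0$ for which $d(y)^{-1}s\,d(y)$ is one and the same element of $T_0$ for all $y\in\pi^{-1}(t)$. A function $k\in B'$ lies in $K[d]$ exactly when $k(t)\in K_t$ for all $t$. The group $K_t$ depends only on the subset $d(\pi^{-1}(t))$ of the finite set $d(Y)$, and it grows when this subset shrinks. Since the sets $\pi(d^{-1}(s))$ are closed, $d(\pi^{-1}(t'))\subset d(\pi^{-1}(t))$ for $t'$ near $t$. So $K[d]$ is local.

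Fix a finite set $\Sigma\subset S$ with trivial centralizer and with $1\in\Sigma$. As $X$ is splittable, there is $g\in G$ that equals $1$ on $U$ and takes every value from $\Sigma$ on each non-empty member of $\B$ disjoint from $U$. Then
$$B\cap gBg^{-1}=P.$$
Indeed, $g$ commutes with $P$. Conversely, if $b$ and $g^{-1}bg$ lie in $B$, then both are constant on the pieces of a finite partition of $X\setminus U$ into members of $\B$. On each piece the value of $b$ centralizes $\Sigma$, so it is $1$. In the same way, $P'=B\cap N_{X\setminus U}$ equals $B\cap g'Bg'^{-1}$ for some $g'\in G$.

Put $K(f)=K[f(g)]$ and $K'(f)=K[f(g')]$. As $f$ varies, these range over finitely many local subgroups. By Lemma~\ref{meet}, $f(P)\approx K(f)$ and $f(P')\approx K'(f)$, and there is a finite $F_0\subset B'$ with
$$f(P)\subset K(f)F_0\quad\mbox{and}\quad f(P')\subset K'(f)F_0\quad\mbox{for all }f\in\F.$$
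For $x\in B$ we have $xP=Px\approx P$, so $f(x)f_x(P)=f(xP)\approx f(P)$. The same holds for $P'$. Consequently,
\begin{equation}\label{conj}
f(x)K(f_x)f(x)^{-1}\approx K(f),\qquad f(x)K'(f_x)f(x)^{-1}\approx K'(f).
\end{equation}

Fix $f$, and write $K=K(f)$, $K'=K'(f)$. We verify the hypotheses of Lemma~\ref{local}. By (\ref{conj}) and the equality $B'=f(B)E'^{-1}$, the group $K$ has finitely many conjugates in $B'$ up to commensurability. By Lemma~\ref{meet}, $\bar f(K\cap K')\subset P\bar F\cap P'\bar F$ for a finite set $\bar F$. The right-hand side is finite because $P\cap P'=\{1\}$, and $\bar f$ has finite fibers. So $K\cap K'$ is finite.

Write $x\in B$ as $pp'$ with $p\in P$ and $p'\in P'$. Write $f(p)=kc$ with $k\in K$ and $c\in F_0$. Then
$$f(x)=f(p)f_p(p')\in KK^*cF_0,\quad\mbox{where }K^*=cK'(f_p)c^{-1}.$$
There are finitely many possible groups $K^*$, and all are local. By (\ref{conj}), $K^*\approx k^{-1}K'k$. So $K\cap K^*$ is commensurable with $k^{-1}(K\cap K')k$, and is finite. Since $B'=f(B)E'^{-1}$, we obtain the required finite covering.

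By Lemma~\ref{local}, every $K(f)$ is commensurable with a normal subgroup $M(f)$ of $B'$. Choose $M(f)$ depending only on the commensurability class of $K(f)$. Choose a finite $F\subset B'$ with $K(f)F_0\subset M(f)F$ for all $f$. For $x\in B$, (\ref{conj}) gives $K(f_x)\approx f(x)^{-1}M(f)f(x)=M(f)$, so $M(f_x)=M(f)$. Therefore $f(xP)=f(x)f_x(P)\subset f(x)M(f)F$.
\end{proof}

\section{Proof of Theorem~\ref{bool}}\label{s:pfbool}

A splitting set $W$ places a countable subgroup $A$ diagonally in $N_W\times N_{X\setminus W}$. One can then pass from $x\in A$ to $ax$ by changing $x$ first on $W$ and then outside $W$. This is the classical way of reading a group law from a three-web. By Lemma~\ref{key} and (\ref{closed}), a coarse equivalence preserves all three families of cosets up to bounded error. This yields the following finiteness property.

\begin{proposition}\label{web}
Let $G=C(X,S)$ and $H=C(Y,T)$ be as in Theorem~\ref{bool}. For every uniform family $\F$ of maps $G\to H$, the set
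$$\Phi=\{[f_a\circ\bar f]:f\in\F,\ a\in G\}\subset\Co(H)$$
is finite.
\end{proposition}

\begin{proof}
We may assume that $\F$ is invariant. Suppose that pairs $(f^n,a_n)\in\F\times G$, $n\in\w$, give maps $u_n=(f^n)_{a_n}\circ\bar f^n$ no two of which are close. Choose a closed pair $(A,A')$ of standard subgroups such that all $a_n$ lie in $A$, and no two restrictions $u_n|A'$ are close.

Let $W$ be a clopen set splitting every non-empty member of the algebra defining $A$. Then
\begin{equation}\label{diag}
A\cap N_W=A\cap N_{X\setminus W}=\{1\}.
\end{equation}
Enlarge $(A,A')$ to a closed pair $(B,B')$ of standard subgroups such that $W$ belongs to the algebra defining $B$. Apply Lemma~\ref{key} to $W$ and to $X\setminus W$. We obtain a finite $F\subset B'$ and, for each $f\in\F$, normal subgroups $M,M'$ of $B'$ from a finite list, such that for $x,x'\in B$:
\begin{itemize}
\item[(a)] if $x$ and $x'$ agree outside $W$, then $f(x')\in f(x)MF$;
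\item[(b)] if $x$ and $x'$ agree on $W$, then $f(x')\in f(x)M'F$.
\end{itemize}
Moreover:
\begin{itemize}
\item[(c)] $A'\cap CM$ and $A'\cap CM'$ are finite for every finite $C\subset B'$.
\end{itemize}
Indeed, $CM=MC$ and $M\approx f(B\cap N_W)$. So $\bar f$ maps $A'\cap CM$ into $A\cap N_WC'$ for some finite $C'$, and this set is finite by (\ref{diag}). The argument for $M'$ is the same.

Let $f\in\F$ and $a\in A$. The function $a_W\in B$ agrees with $1$ outside $W$ and with $a$ on $W$. Hence there are $e,e'\in F$ with
$$f(a_W)\in Me\quad\mbox{and}\quad f(a_W)\in f(a)M'e'.$$
Call $(M,M',e,e')$ the {\em type} of $(f,a)$. There are finitely many types.

For $y\in A'$ put $x=\bar f(y)\in A$ and $z=f(a_W)^{-1}f(a_Wx)$. By (\ref{closed}), $z\in A'$. The function $a_Wx$ agrees with $x$ outside $W$, and $f(x)\in yE'$. So (a) and the normality of $M$ give
\begin{equation}\label{first}
z\in e^{-1}yE'FM.
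\end{equation}
The functions $a_Wx$ and $ax$ agree on $W$. So (b) gives $f(ax)\in f(a_W)zM'F$, and hence
\begin{equation}\label{second}
f_a(\bar f(y))\in e'zFM'.
\end{equation}

Choose $n\ne m$ such that $(f^n,a_n)$ and $(f^m,a_m)$ have the same type. For $y\in A'$, let $z_n,z_m$ be the corresponding elements $z$. By (\ref{first}),
$$z_n^{-1}z_m\in C:=A'\cap(E'F)^{-1}E'FM.$$
This set does not depend on $y$, and it is finite by (c). By (\ref{second}),
$$u_n(y)^{-1}u_m(y)\in A'\cap F^{-1}CFM',$$
which is again finite by (c). So $u_n|A'$ and $u_m|A'$ are close, a contradiction.
\end{proof}

\begin{corollary}\label{unif}
In the setting of Proposition~\ref{web} there is a finite set $C\subset H$ with the following property. For every $f\in\F$, the subgroup
$$G_f=\{a\in G:[f\circ\ell_a\circ\bar f]\in H\}$$
has finite index in $G$, and the homomorphism $\rho_f\colon G_f\to H$, $a\mapsto[f\circ\ell_a\circ\bar f]$, satisfies $\rho_f(a)\in f(a)C$ for all $a\in G_f$.
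\end{corollary}

\begin{proof}
Recall that $H\le\Co(H)$, since $H$ is ICC. The formula $\theta(a)=[f\circ\ell_a\circ\bar f]$ defines a homomorphism $G\to\Co(H)$, and
$$\theta(a)=f(a)\,[f_a\circ\bar f]\in f(a)\Phi.$$
So $\theta(G)$ meets only finitely many right cosets of $H$, and $G_f=\theta^{-1}(H)$ has finite index. Take $C=\Phi\cap H$.
\end{proof}

Every coarse equivalence $G\to H$ is close to a map $f$ with $f(1)=1$. Corollary~\ref{unif}, applied to $\{f\}$, shows that $f$ is algebraic. As $G$ and $H$ are ICC, $\rho_f$ is a commensuration. Theorem~\ref{bool} is proved.\hfill$\square$

\section{Proof of Theorem~\ref{power}}\label{s:pfpower}

The implication $(2)\Ra(3)$ is trivial. For $(1)\Ra(2)$, let $S$ be a non-trivial finite perfect group with center $\zeta(S)$. Put $G=S^\lambda$ and
$$R=\{g\in G:g(i)\in\zeta(S)\mbox{ for all but finitely many }i\}.$$
Every element of $R$ has finitely many conjugates in $G$. Let $q$ be the quotient map onto
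$$Q=G/R=C(\lambda^*,S/\zeta(S)).$$
By Gr\"un's lemma, the perfect group $S/\zeta(S)$ is centerless. So Corollary~\ref{unif} applies to maps $Q\to Q$. We need three more lemmas.

\begin{lemma}\label{finite}
A uniform family of maps $Q\to Q$ meets only finitely many closeness classes.
\end{lemma}

\begin{proof}
Decompose $S/\zeta(S)$ into indecomposable direct factors. This makes $Q$ a Boolean product over a finite disjoint union $X$ of copies of $\lambda^*$. The space $X$ is splittable. It also has two standard properties, proved by diagonalization among subsets of $\lambda$:
\begin{itemize}
\item[(i)] the intersection of a decreasing sequence of non-empty clopen sets contains a non-empty clopen set;
\item[(ii)] disjoint $\sigma$-compact open sets are separated by a clopen set.
\end{itemize}

Suppose that the family contains maps $f^n$, $n\in\w$, no two of which are close. Let $C$ and $\rho_n=\rho_{f^n}$ be given by Corollary~\ref{unif}. Let $h_n\colon O_n'\to O_n$ be given by Lemma~\ref{comm}. For $n<m$, the maps $\rho_n$ and $\rho_m$ cannot agree on the finite index subgroup $N_{O_n\cap O_m}$. So there are $g_{nm}\in N_{O_n\cap O_m}$ and a non-empty clopen set $V_{nm}\subset O_n'\cap O_m'$ such that $\rho_n(g_{nm})$ and $\rho_m(g_{nm})$ differ at every point of $V_{nm}$. Put
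$$U_{nm}=h_n(V_{nm})\cup h_m(V_{nm}).$$

We shall shrink the sets $V_{nm}$ to meet the following countably many requirements:
\begin{itemize}
\item[(a)] $U_{nm}\cap U_{kl}=\emptyset$ for any two distinct pairs of indices;
\item[(b)] each point $z$ of the countable set $X\setminus\bigcap_nO_n$ has a clopen neighborhood $W_z$ missing all the sets $U_{nm}$.
\end{itemize}
For one requirement (a), choose $y\in V_{nm}$ and $y'\in V_{kl}$ such that $\{h_n(y),h_m(y)\}$ and $\{h_k(y'),h_l(y')\}$ are disjoint. Then pass to small neighborhoods of $y$ and $y'$. For one requirement (b), take a clopen set $W$ splitting all the sets $h_n(V_{nm})$. We may assume that $z\in W$, and we replace each $V_{nm}$ by $V_{nm}\setminus h_n^{-1}(W)$. Repeat this with $h_m$ in place of $h_n$, and let $W_z$ be the intersection of the two splitting sets.

A requirement, once met, survives further shrinking. So we meet the requirements one after another, and then apply (i) to each pair $(n,m)$.

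By (ii), there is $g\in Q$ equal to $g_{nm}$ on each $U_{nm}$ and to $1$ on each $W_z$. Then $g\in N_{O_n}$ for every $n$. By the formula in Lemma~\ref{comm}, $\rho_n(g)$ and $\rho_m(g)$ agree on $V_{nm}$ with $\rho_n(g_{nm})$ and $\rho_m(g_{nm})$, respectively. Hence the elements $\rho_n(g)$ are pairwise distinct. But they all lie in the finite set $D_gC$.
\end{proof}

\begin{lemma}\label{descent}
For every uniform family $\V$ of maps $G\to G$, the set
$$\{q(v(x)^{-1}v(xr)):v\in\V,\ x\in G,\ r\in R\}$$
is finite.
\end{lemma}

\begin{proof}
After making $\V$ invariant, it suffices to consider $x=1$. Suppose that the elements $q(v^n(r_n))$, $n\in\w$, are distinct, where $v^n\in\V$ and $r_n\in R$.

Choose a closed pair $(A,A')$ for the uniform family $(\bar v)_{v\in\V}$, whose inverses are the maps $v$, with all $r_n\in A'$. We can arrange that $A$ and $A'$ consist of all functions with level sets in countable algebras $\A$ and $\A'$ of subsets of $\lambda$, and that $\A'$ contains every subset of each of its finite members.

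Take $g\in G$ assuming every value on each infinite member of $\A$. If $a$ and $g^{-1}ag$ lie in $A$, then both are constant on the pieces of a finite partition from $\A$, and $a$ is central on the infinite pieces. Thus $A\cap gAg^{-1}\subset R$.

On the other hand, conjugation by any $d\in G$ changes an element $r\in A'\cap R$ only on the finite set $\{i:r(i)\notin\zeta(S)\}\in\A'$. Thus $A'\cap R\subset A'\cap dA'd^{-1}$. Lemma~\ref{meet} now gives a finite set $\bar F$ with $v(A'\cap R)\subset R\bar F$ for all $v\in\V$. This is a contradiction.
\end{proof}

The third lemma uses a theorem of Koppelberg and Tits \cite{KT}, see also \cite[Theorem 4.1]{Cor}: {\em a Cartesian power of a finite perfect group is not the union of an increasing sequence of proper subgroups.}

\begin{lemma}\label{bounded}
For every equicoarse family of maps $\chi\colon G\to R$ with $\chi(1)=1$, the union of their ranges is finite.
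\end{lemma}

\begin{proof}
First replace $R$ by any direct sum of finite groups. An infinite subset of it has infinite projection to some countable subsum. So we may assume that the target is the union of an increasing sequence of finite subgroups $P_n$. The sets $\{g\in G:D_g\subset P_n\}$ form an increasing sequence of subgroups with union $G$. By the Koppelberg--Tits theorem one of them is $G$, and all ranges lie in the corresponding $P_n$.

Apply this to $R/\zeta(S)^\lambda$, which is a direct sum of copies of $S/\zeta(S)$. We find a finite $J\subset\lambda$ outside which all the functions $\chi(x)$ take central values. The abelian group $\zeta(S)^{\lambda\setminus J}$ has finite exponent, so it too is a direct sum of finite groups. Hence the functions $\chi(x)$ have only finitely many restrictions to $\lambda\setminus J$. As $S^J$ is finite, the lemma follows.
\end{proof}

\begin{proof}[Proof of $(1)\Ra(2)$]
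Fix a section $\sigma\colon Q\to G$ of $q$ with $\sigma(1)=1$. For a coarse self-equivalence $u$ of $G$ put $u'=q\circ u\circ\sigma$. Lemma~\ref{descent}, applied to $x\mapsto u(1)^{-1}u(x)$, shows that $u'$ is coarse and that $q\circ u$ is close to $u'\circ q$. So $[u]\mapsto[u']$ is a homomorphism $\Co(G)\to\Co(Q)$, sending $[\ell_g]$ to $q(g)$. If $u$ runs through a uniform family, the same lemma shows that the maps $u'$ form a uniform family, and that one finite set witnesses the closeness of all pairs $q\circ u$, $u'\circ q$.

Let $f\colon\Gamma\to G$ be a coarse equivalence. We may assume that $f(1)=1$ and $\bar f(1)=1$. As is usual in quasi-isometric rigidity, we transport the left shifts of $\Gamma$ to $G$:
$$u_\gamma=f\circ\ell_\gamma\circ\bar f=\ell_{f(\gamma)}\circ v_\gamma,\quad\mbox{where }v_\gamma=f_\gamma\circ\bar f.$$
The family $(v_\gamma)_{\gamma\in\Gamma}$ is uniform. By Lemma~\ref{finite}, there are only finitely many classes $c_\gamma=[v_\gamma']$. The map $\gamma\mapsto[u_\gamma']=q(f(\gamma))c_\gamma$ is a homomorphism $\Gamma\to\Co(Q)$. Hence the preimage
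$$\Gamma_0=\{\gamma\in\Gamma:c_\gamma\in Q\}$$
of $Q$ is a subgroup of finite index. From now on $\gamma,\delta\in\Gamma_0$, and the finite sets $F_i\subset G$ below do not depend on $\gamma$, $\delta$ or $x$.

Conjugation by $[v_\gamma']$ takes each $a\in Q$ to $c_\gamma ac_\gamma^{-1}\in Q$. So Corollary~\ref{unif} gives $c_\gamma ac_\gamma^{-1}\in v_\gamma'(a)C$ for all $a\in Q$, with one finite set $C$. As there are finitely many elements $c_\gamma$, we get $q(v_\gamma(x))\in c_\gamma q(xF_1)$ for a finite set $F_1$. Therefore there are maps $\chi_\gamma\colon G\to R$ with
$$v_\gamma(x)\in\sigma(c_\gamma)\chi_\gamma(x)\,xF_1\quad\mbox{for all }x\in G.$$

The maps $x\mapsto\chi_\gamma(x)x$ are equicoarse, because the maps $v_\gamma$ are. So for fixed $g\in G$, the elements $x^{-1}\chi_\gamma(x)^{-1}\chi_\gamma(xg)x$ lie in a finite subset of $R$. Elements of $R$ have finitely many conjugates, so the family $(\chi_\gamma)$ is equicoarse too. By Lemma~\ref{bounded}, all elements $\chi_\gamma(1)^{-1}\chi_\gamma(x)$ lie in one finite subset of $R$, which we may take to be invariant under conjugation. With $y_\gamma=f(\gamma)\sigma(c_\gamma)\chi_\gamma(1)$ we obtain a finite set $F_2$ such that
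\begin{equation}\label{shift}
u_\gamma(x)\in y_\gamma xF_2\quad\mbox{for all }x\in G.
\end{equation}

Next, $u_\gamma(u_\delta(x))\in f(\gamma\delta\bar f(x)E)\subset u_{\gamma\delta}(x)F_3$ for a finite set $F_3$. Together with (\ref{shift}), this gives a finite set $F_4$ such that
$$x^{-1}(y_{\gamma\delta}^{-1}y_\gamma y_\delta)x\in F_4\quad\mbox{for all }x\in G.$$
Let $\Lambda$ be the subgroup generated by the conjugacy classes contained in $F_4$. It is normal, and it is finite because $G$ is locally finite. The map $\gamma\mapsto y_\gamma\Lambda$ is a homomorphism $\Gamma_0\to G/\Lambda$. By (\ref{shift}), $f(\gamma)=u_\gamma(1)\in y_\gamma F_2$. Thus $f$ is algebraic.
\end{proof}

\begin{proof}[Proof of $(3)\Ra(1)$]
Suppose that $S$ maps onto $\IZ_p$ for a prime $p$. The vector space $\IZ_p^\lambda/\IZ_p^{(\lambda)}$ has infinite dimension. So there is an epimorphism $\pi$ from $G=S^\lambda$ onto $\IZ_p^{(\w)}$ that vanishes on $S^{(\lambda)}$. Let $m(x)$ be the largest element of the support of $\pi(x)$, with $m(x)=0$ if $\pi(x)=0$.

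Fix $s\in S\setminus\{1\}$. For $n\in\w\subset\lambda$, let $s_n\in G$ equal $s$ at $n$ and $1$ elsewhere. Put
$$f(x)=s_{m(x)}x.$$
This is a bijection with inverse $x\mapsto s_{m(x)}^{-1}x$. For $x,g\in G$, either $m(xg)=m(x)$ or both numbers are at most $m(g)$. So $f(x)^{-1}f(xg)$ agrees with $g$ outside $\{0,\dots,m(g)\}$. Hence $f$ is coarse, and likewise so is its inverse.

Assume that $f$ is algebraic, as witnessed by $\rho\colon G_0\to G/\Lambda$. Choose a finite subgroup $C\supset\Lambda$ such that $f(x)\in\rho(x)C$ for all $x\in G_0$, where $\rho(x)$ is viewed as a coset of $\Lambda$. The function $m$ is unbounded on $G_0$. Given $y\in G_0$, take $x\in G_0$ with $m(x)>m(y)$. Then $f(xy)=f(x)y$, which implies $\rho(y)\subset CyC$. Therefore
$$f(y)\in CyC\quad\mbox{for all }y\in G_0.$$

Divide $\lambda$ into finitely many classes on which all elements of $C$ are constant. For all but finitely many $n\in\w$, the class of $n$ is infinite and $G_0\cap S^{(\lambda)}$ projects onto the $n$-th factor. Indeed, if $k$ of these projections were proper, the index of $G_0$ would be at least $2^k$.

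Choose $y\in G_0$ for which $n=m(y)$ has both properties. Multiplying $y$ by an element of $G_0\cap S^{(\lambda)}$ does not change $m(y)$. In this way we can arrange that $y(n)$ is a value taken by $y$ infinitely often on the class of $n$. Pick $j\ne n$ in that class with $y(j)=y(n)$. Every element of $CyC$ has equal values at $n$ and $j$, whereas $f(y)=s_ny$ does not. This contradiction completes the proof of Theorem~\ref{power}.
\end{proof}

\end{document}
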